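# Sharp one-sided Poincaré inequalities for Hörmander vector fields with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the kinetic Poincaré inequality for subsolutions to every smooth Hörmander system with drift. The inequality has no error term and holds with the critical Sobolev exponent, including the strong endpoint $p=1$. Up to boundary cases, it holds exactly when the future set is attainable from the past set. For the Kolmogorov equation we find the sharp threshold for the size of the ambient cylinder. We also solve a Bogovskiĭ problem posed by Anceschi, Dietert, Guerand, Loher, Mouhot and Rebucci, and we deduce the Harnack inequality for Hörmander operators with drift and measurable coefficients.

## 1. Introduction

### Known results

Let $Q^+=(-1,0)\times B_1\times B_1$ and $Q^-=(-2-\kappa,-1-\kappa)\times B_1\times B_1$ in $\mathbb R^{1+2d}$. Consider

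$$(\partial_t+v\cdot\nabla_x)u\le\nabla_v\cdot(A\nabla_vu),\qquad |A|\le\Lambda. \tag{1.1}$$

Improving on Guerand and Mouhot [GM], Niebel and Zacher [NZ] proved for $u\ge0$ that

$$\|(u-\langle u\rangle_{Q^-})_+\|_{L^1(Q^+)}\le C\big(\varepsilon^{-1}\|\nabla_vu\|_{L^1(\tilde Q)}+\varepsilon^{2d}\|u\|_{L^1(Q^+)}\big).$$

Here $\langle u\rangle_{Q^-}$ is the mean, and $\tilde Q=(-2-\kappa,0)\times B_{R_0(1+\kappa)}\times B_{R_0(1+1/\kappa)}$ with $R_0\le7$. They asked whether their method extends to general Hörmander systems.

The best subsequent or related results known to me are the following.

* Anceschi, Dietert, Guerand, Loher, Mouhot and Rebucci [A+] removed the error term. Their $L^1$–$L^1$ inequality holds in a sufficiently large cylinder, for homogeneous linear drifts with any number of commutators, and also for fractional diffusions. It is adapted to nonlinear diffusions in [P1]. The trajectories are extended to non-homogeneous linear drifts in [P2].
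* For homogeneous linear drifts, Dietert, Mouhot, Niebel and Zacher [DMNZ] used critical trajectories to prove the $L^2$-based Sobolev inequality with optimal exponent, and sharp forms of the Harnack inequality of [GIMV]. For $p>1$ see also [P3, P4]. A kinetic Harnack inequality on attainable sets is in [AEP].
* For general vector fields with a time variable, Dietert and Hirsch [DH] proved local boundedness and a measure-to-pointwise estimate, under hypotheses on cutoffs and on a smooth comparison problem.
* On homogeneous groups, Citti, Manfredini and Sire [CMS] state Poincaré and Sobolev inequalities, including an endpoint one. These have the $L^1$ norm of the full operator applied to $u$ on the right, so they are not estimates for subsolutions.

### Setting

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. A *Hörmander system* is a list $X_0,\dots,X_m$ of smooth vector fields which, together with their iterated commutators, span $\mathbb R^n$ at each point. Write $Xu=(X_1u,\dots,X_mu)$ and $X_i^*=-X_i-\operatorname{div}X_i$. The *reversed system* is $(-X_0,X_1,\dots,X_m)$.

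Give $X_0$ weight $2$ and $X_1,\dots,X_m$ weight $1$, and add weights under commutation. Let $\nu(z)$ be the least total weight of a basis at $z$ chosen from the fields and their commutators. For $X_0=\partial_t+v\cdot\nabla_x$ and $X_i=\partial_{v_i}$ we have $\nu(z)=4d+2$.

We call $u$ a *subsolution* with data $(S,g)$ if $u,Xu,S,g\in L^1_{\rm loc}$ and

$$X_0u\le\sum_{i=1}^mX_iS_i+g\quad\text{in }\mathcal D'(\Omega).$$

We then put $G=|Xu|+|S|+|g|$. No sign is imposed on $u$. Note that $-u$ is a subsolution of the reversed system with the same $G$. In (1.1) we have $G\le(1+\Lambda)|\nabla_vu|$.

A *path* is a finite concatenation of forward integral curves of $X_0,\pm X_1,\dots,\pm X_m$. For open $U\subset\Omega$, let $\mathcal A_U(a)$ be the set of endpoints of paths in $U$ starting at $a$. Write

$$a\ll_Ub\iff b\in\operatorname{int}\mathcal A_U(a).$$

For sets, $E\ll_UF$ means that $a\ll_Ub$ for all $a\in E$, $b\in F$. We omit $U$ when it is the whole domain.

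### Results

**Theorem 1.** *Let $K^-\ll K^+$ be compact subsets of $\Omega$, with $\nu(z)\le\nu$ on $K^-\cup K^+$. Let $1\le p<\nu$ and $p^*=\nu p/(\nu-p)$. There are a compact $L\subset\Omega$ and a constant $C$ such that every subsolution $u$ admits $c_u\in\mathbb R$ with*

$$\|(u-c_u)_+\|_{L^{p^*}(K^+)}+\|(c_u-u)_+\|_{L^{p^*}(K^-)}\le C\|G\|_{L^p(L)}. \tag{1.2}$$

*In particular, for nonempty open sets $Q^\pm\Subset\Omega$ with $\overline{Q^-}\ll\overline{Q^+}$,*

$$\|(u-\langle u\rangle_{Q^-})_+\|_{L^{p^*}(Q^+)}\le C\|G\|_{L^p(\Omega)}. \tag{1.3}$$

*Conversely, if (1.3) holds for nonempty open sets $Q^\pm\Subset\Omega$, even with the $L^1$ norm on the left, then $Q^-\ll Q^+$.*

No group structure, homogeneity or constant rank is assumed. For example, the theorem covers relativistic transport with a smooth force field, and $X_0=\partial_t+v^2\partial_x$, $X_1=\partial_v$.

**Theorem 2.** *Let $Q^\pm$ be the kinetic cylinders above, with $\kappa>0$. Let $\nu=4d+2$, $1\le p<\nu$ and*

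$$\tilde Q=(-2-\kappa,0)\times B_\rho\times B_R,\qquad \rho>1,\quad R>\max\{1,2/\kappa\}.$$

*Every subsolution $u\in L^1(\tilde Q)$ of the kinetic system satisfies*

$$\|(u-\langle u\rangle_{Q^-})_+\|_{L^{p^*}(Q^+)}\le C(d,p,\kappa,\rho,R)\,\|G\|_{L^p(\tilde Q)}. \tag{1.4}$$

*Already among nonnegative functions satisfying (1.1), this fails if $p^*$ is increased, if $\rho=1$, or if $1\le R<2/\kappa$.*

*Moreover, if $f\in L^1(\mathbb R^{1+2d})$ and $(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot S$, then*

$$\|f\|_{L^{(4d+2)/(4d+1)}}\le C(d)\big(\|\nabla_vf\|_{L^1}+\|S\|_{L^1}\big). \tag{1.5}$$

Thus the best universal radius factor in [NZ] is $R_0=2$.

**Theorem 3.** *Let $Q^\pm\Subset\Omega$ be nonempty open sets with $\overline{Q^-}\ll\overline{Q^+}$. Let $A=(a_{ij})$ be measurable, with $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\lambda|\xi|^2$, $\lambda>0$. Suppose $u\ge0$, $u,Xu\in L^2_{\rm loc}$ and*

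$$\mathcal Lu:=X_0u+\sum_{i,j=1}^mX_i^*(a_{ij}X_ju)=0\quad\text{in }\mathcal D'(\Omega).$$

*Then $\operatorname{ess\,sup}_{Q^-}u\le C\operatorname{ess\,inf}_{Q^+}u$, where $C$ depends only on the system, the sets, $\lambda$ and $\Lambda$.*

The new features are the arbitrary Hörmander system, the strong endpoint $p=1$, and the sharp geometric condition. To my knowledge the last two are new for the Poincaré inequality even in the case (1.1). The constants come from compactness and are not explicit. I do not treat fractional diffusions or the borderline $R=\max\{1,2/\kappa\}$.

At $p=1$, ordinary potential estimates give only a weak-type bound. The usual truncation argument is unavailable, because $\min(u,k)$ need not be a subsolution. We show instead that at every scale the paths can avoid one prescribed small ball. This gives a *punctured* potential, which is of strong type at $p=1$.

## 2. Paths

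A path from $a$ ends at

$$W_\tau a=e^{\tau_NE_N}\cdots e^{\tau_1E_1}a,\qquad \tau_j>0,\quad E_j\in\{X_0,\pm X_1,\dots,\pm X_m\}.$$

Call it *regular* if $\partial_\tau W_\tau a$ has rank $n$. Flows are local diffeomorphisms, so concatenating a regular path with any path, on either side, gives a regular path. Differentiating $W_\tau^{-1}W_\tau a=a$ in $\tau$ shows that a regular path run backwards is regular for the reversed system.

Given a regular path from $a$ to $b$ in $U$, freeze all but $n$ durations, denoted $\sigma$, so that $\partial_\sigma W_\sigma a$ is invertible at the given value $\sigma_0$. Put $\Theta(z,\sigma)=(z,W_\sigma z)$. The inverse function theorem and smooth dependence of flows give the following.

**(R)** There are a product of balls $O\ni(a,\sigma_0)$, an open set $N\ni(a,b)$ and a compact $L\subset U$ with this property. For every system sufficiently close to the given one in $C^\infty(U)$, the map $\Theta$ is a diffeomorphism of $O$ onto an open set containing $N$, and all paths with $(z,\sigma)\in\overline O$ stay in $L$.

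Parts (a)–(c) of the next lemma are classical facts of control theory [Kr, Su].

**Lemma 4.**

(a) *For $a\in U$ there are $a',a''$ with $a'\ll_Ua\ll_Ua''$.*

(b) *For $a,b\in U$ the following are equivalent: there is a regular path from $a$ to $b$ in $U$; $a\ll_Ub$; $b\in\operatorname{int}\overline{\mathcal A_U(a)}$.*

(c) *The relation $a\ll_Ub$ is open jointly in $a$, $b$ and the system.*

(d) *If $a\ll_Ub$ and $y\notin\{a,b\}$, then $a\ll_{U\setminus\{y\}}b$.*

*Proof.* (a) Choose a path from $a$ in $U$ for which the rank $k$ of $\partial_\tau W_\tau a$ is maximal. The rank is constant for nearby $\tau$, so nearby endpoints form a $k$-dimensional submanifold. Each $X_i$, $0\le i\le m$, is tangent to it, since otherwise appending a short leg along $X_i$ would raise the rank. Hence all commutators are tangent to it, and $k=n$. So a regular path starts at $a$. Using the reversed system, a regular path also ends at $a$. By (R), the endpoints of a regular path are related by $\ll_U$.

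(b) It remains to show that the third condition implies the first. Let $U'\subset U\cap\overline{\mathcal A_U(a)}$ be an open neighbourhood of $b$. The points joined to $b$ by a regular path in $U'$ form a nonempty open set, by the proof of (a) and by (R). This set meets $\mathcal A_U(a)$, and we concatenate.

(c) This follows from (b) and (R).

(d) By (c), choose open neighbourhoods $U_a,U_b\subset U\setminus\{y\}$ of $a,b$ with $U_a\ll_UU_b$. The sets $E_a=\{a':a\ll_{U_a}a'\}$ and $E_b=\{b':b'\ll_{U_b}b\}$ are nonempty and open. Take a path in $U$ from some $a'\in E_a$ into $E_b$.

Keep its fields and durations fixed, and vary the starting point near $a'$. The path still runs in $U$ from $E_a$ to $E_b$. The starting points whose path hits $y$ lie on finitely many smooth curves, obtained by flowing back from $y$. Since $n\ge2$, some starting point lies on none of them. Concatenating and using (b) proves the claim. ∎

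## 3. A Bogovskiĭ lemma with a sign

A *density* is a nonnegative function in $C_c^\infty$ with integral $1$.

**Proposition 5.** *Let $K^-\ll_UK^+$ be compact. There are a compact $L\subset U$ and a constant $C$ with the following property. For densities $\psi_\pm$ supported in $K^\pm$, there are smooth $F_0,\dots,F_m$ supported in $L$ such that*

$$\psi_+-\psi_-=\sum_{i=0}^mX_i^*F_i,\qquad F_0\ge0,\qquad\|F_i\|_{C^1}\le C\|\psi_-\|_{C^1}\|\psi_+\|_{C^1}.$$

*Consequently every subsolution in $U$ satisfies*

$$\int u(\psi_+-\psi_-)\le C\|\psi_-\|_{C^1}\|\psi_+\|_{C^1}\int_LG. \tag{3.1}$$

*The same $L$ and $C$ work for all systems sufficiently close to the given one.*

*Proof.* Cover $K^-\times K^+$ by finitely many sets $N$ from (R). Take a smooth nonnegative partition of unity on $K^-\times K^+$ subordinate to them. For one of its members $\chi\in C_c^\infty(N)$, put

$$\pi(z,z')=\chi(z,z')\psi_-(z)\psi_+(z'),\qquad h=(\pi\circ\Theta)\,|\det D\Theta|\in C_c^\infty(O).$$

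Let $\Gamma_{j,s,\sigma}(z)$ be the position after time $s$ on the $j$-th leg of the path from $z$. For smooth $f$,

$$\begin{aligned}\iint\pi(z,z')\big(f(z')-f(z)\big)\,dz\,dz'&=\iint h(z,\sigma)\big(f(W_\sigma z)-f(z)\big)\,dz\,d\sigma\\&=\sum_j\int\!\!\int_0^{\tau_j}\!\!\int h(z,\sigma)(E_jf)(\Gamma_{j,s,\sigma}z)\,dz\,ds\,d\sigma\\&=\sum_j\int H_j\,E_jf,\end{aligned}$$

where

$$H_j(y)=\int\!\!\int_0^{\tau_j}h(\Gamma_{j,s,\sigma}^{-1}y,\sigma)\,\big|\det D\Gamma_{j,s,\sigma}^{-1}(y)\big|\,ds\,d\sigma\ \ge0.$$

The integrand is extended by zero where the inverse is undefined.

The maps $\Gamma_{j,s,\sigma}$ are compositions of flows for bounded times inside a compact set. They and their inverses therefore have bounded derivatives of each order, uniformly for nearby systems. So $H_j$ is smooth, is supported in the compact set from (R), and obeys the stated $C^1$ bound.

Sum over the partition. The left sides add up to $\int f(\psi_+-\psi_-)$, and collecting terms on the right gives $\sum_i\int F_iX_if$. Since $-X_0$ never occurs among the $E_j$, we have $F_0\ge0$.

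Testing the subsolution inequality with $F_0$ now gives

$$\int u(\psi_+-\psi_-)\le\int\Big(gF_0+\sum_{i\ge1}\big(S_iX_i^*F_0+F_iX_iu\big)\Big),$$

which implies (3.1). ∎

**Remark.** Let $X_0=\partial_t+(Bx)\cdot\nabla_x$ on the whole space, and let $X_1,\dots,X_m$ be constant spatial fields spanning a subspace $E$. The points attainable from $(s,y)$ at time $t>s$ form the set

$$e^{(t-s)B}y+\operatorname{span}\{e^{rB}E:0\le r\le t-s\}.$$

Under Hörmander's condition this is the whole space, so $\ll$ means "strictly earlier". Proposition 5 therefore answers the question in [A+, Remarks 4(6)].

We need a version of (3.1) that is uniform over a family of systems and ignores $G$ near a prescribed point. Write $D(y,r)$ for Euclidean balls in $\mathbb R^n$, and $D_r=D(0,r)$.

**Lemma 6.** *Let $\mathfrak X$ be a family of Hörmander systems on $D_1$ that is compact in $C^\infty(D_1)$. There are $\eta\in(0,\frac12)$ and balls $\overline D(a_Y,\eta)\subset D_1$, $Y\in\mathfrak X$, such that for every $\varepsilon>0$ there are $\delta_1\in(0,1)$ and $C$ with the following property.*

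*Let $Y\in\mathfrak X$ and $y\in\overline{D_1}$. Let $\psi_-$ and $\psi_+$ be densities supported in $\overline D(a_Y,\eta)\setminus D(y,\varepsilon)$ and $\overline{D_\eta}\setminus D(y,\varepsilon)$ respectively. Then every subsolution of $Y$ on $D_1$ satisfies*

$$\int u(\psi_+-\psi_-)\le C\|\psi_-\|_{C^1}\|\psi_+\|_{C^1}\int_{D_1\setminus D(y,\delta_1)}G.$$

*Proof.* By Lemma 4(a),(c), each system has a closed neighbourhood in $\mathfrak X$ on which $\overline D(a,\eta)\ll\overline{D_\eta}$ for some fixed $a$ and $\eta$. Take a finite subcover and the least $\eta$. It suffices to treat one of these compact pieces.

Fix $(Y,y)$ and put

$$K^-=\overline D(a,\eta)\setminus D(y,\varepsilon/2),\qquad K^+=\overline{D_\eta}\setminus D(y,\varepsilon/2).$$

By Lemma 4(d), $K^-\ll_{D_1\setminus\{y\}}K^+$. Proposition 5 gives (3.1) for all $Y'$ near $Y$, with a compact $L$ not containing $y$. Choose $\delta_1<\varepsilon/2$ with $L\cap D(y,2\delta_1)=\emptyset$. The conclusion then holds for all these $Y'$ and all $y'\in D(y,\delta_1)$. Compactness in $(Y,y)$ finishes the proof. ∎

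## 4. The punctured potential

### Scaling

Fix a compact $K\subset\Omega$ with $\nu(z)\le\nu$ on $K$. List the fields and all their commutators of weight at most $\nu$ as $Z_j$, with weights $w_j$. They span on an open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$. There, $[Z_j,Z_k]$ is a smooth combination of the $Z_l$ with $w_l\le w_j+w_k$.

Let $B(x,r)$ be the set of endpoints of absolutely continuous curves $\gamma:[0,1]\to\Omega'$ with

$$\gamma(0)=x,\qquad\dot\gamma=\sum_j\alpha_jr^{w_j}Z_j(\gamma),\qquad\Big\|\sum_j\alpha_j^2\Big\|_\infty<1.$$

These are the balls of the control metric $\varrho$, which induces the Euclidean topology. Clearly $B(x,r)\subset D(x,Cr)$ for $r\le1$. Put

$$V(x,r)=\max_{j_1,\dots,j_n}\big|\det\big(r^{w_{j_1}}Z_{j_1}(x),\dots,r^{w_{j_n}}Z_{j_n}(x)\big)\big|.$$

For $x\in K$ and $r,s\in(0,1]$, the definitions give

$$V(x,r)\ge cr^\nu,\qquad V(x,sr)\le s^nV(x,r). \tag{4.1}$$

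We use the theorem of Nagel, Stein and Wainger [NSW] in the form [SS, Theorem 7.1], after a fixed dilation of the coordinates.

**Scaling theorem.** *The following hold uniformly for $x\in K$ and sufficiently small $r$. We have $|B(x,r)|\asymp V(x,r)$. There is a diffeomorphism $\Phi=\Phi_{x,r}$ of $D_2$ onto an open subset of $B(x,r)$, with $\Phi(0)=x$ and $J:=|\det D\Phi|\asymp V(x,r)$. The fields $\hat Z_j=\Phi^*(r^{w_j}Z_j)$ are bounded in each $C^k(D_2)$, and their largest $n\times n$ minor is bounded below on $D_2$.*

Fix $r_0\le1$ such that this applies for $r\le100r_0$. We record four consequences.

**(S1)** Small balls centred in $K$ are doubling. By the Vitali covering lemma, the maximal operator $Mf(x)=\sup_{r\le r_0}\langle|f|\rangle_{B(x,r)}$, $x\in K$, is of weak type $(1,1)$ and maps $L^p$ to $L^p(K)$ for $p>1$. Lebesgue's differentiation theorem holds for these balls almost everywhere in $K$.

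**(S2)** The systems $Y^{x,r}=\Phi^*(r^2X_0,rX_1,\dots,rX_m)$ have compact closure $\mathfrak X$ in $C^\infty(D_1)$. By the lower bound on minors, every member of $\mathfrak X$ is a Hörmander system.

**(S3)** We have $\|J\|_{C^1(D_1)}\le CV(x,r)$. Indeed, $\hat Z_j\log J=r^{w_j}(\operatorname{div}Z_j)\circ\Phi-\operatorname{div}\hat Z_j$ is bounded, and the $\hat Z_j$ span uniformly. Likewise, for smooth $f$ supported in $\Phi(D_1)$,

$$\|f\circ\Phi\|_{C^1}\asymp[f]_r:=\sup|f|+\max_j\sup|r^{w_j}Z_jf|.$$

**(S4)** There is $c_0\in(0,1)$ such that $B(\Phi(y),c_0sr)\subset\Phi(D(y,s))$ for $y\in D_1$ and $0<s\le1$. Indeed, in the chart, the curves defining the left side have speed at most $Cc_0s$.

### The pointwise estimate

Given $\theta\in(0,\frac12)$ and $\delta\in(0,1)$, put $r_k=\theta^kr$ and define

$$\mathcal I_rG(x)=\sum_{k\ge0}\frac{r_k}{V(x,r_k)}\ \inf_{z\in\Omega'}\int_{B(x,r_k)\setminus B(z,\delta r_k)}G.$$

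Let $\mathcal P(x,r)$ be the set of densities $\phi$ supported in $B(x,r)$ with $[\phi]_r\le C_0/V(x,r)$.

**Proposition 7.** *There are $\theta,\delta,C_0,C$ such that, for every subsolution $u$, every $r\le r_0$ and almost every $x\in K$,*

$$u(x)\le\sup_{\phi\in\mathcal P(x,r)}\int u\phi+C\,\mathcal I_rG(x). \tag{4.2}$$

*Proof.* Apply Lemma 6 to the family in (S2), and set $\theta=c_0\eta$. Fix a Lebesgue point $x\in K$. Let $\Phi_k,J_k,Y^k$ be the objects at $(x,r_k)$, and let $a_k=a_{Y^k}$. By (S4),

$$B(x,r_{k+1})\subset\Phi_k(D_\eta). \tag{4.3}$$

Let $y_k\in\Phi_k(D_1)$, $k\ge0$, be arbitrary points, and set $y_{-1}=y_0$.

*Step 1: densities avoiding these points.* The ball $D(a_k,\eta)$ contains three disjoint balls of radius $\eta/3$. For one of them, say $D(b_k,\eta/3)$, the image under $\Phi_k$ contains neither $y_k$ nor $y_{k-1}$.

Fix, once and for all, a density $\omega$ and a smooth function $\tilde\omega$, both compactly supported in $D_{\eta/3}$, with $\tilde\omega=1$ on $\operatorname{supp}\omega$. Let $\phi_k$ be $\omega(\Phi_k^{-1}(\cdot)-b_k)$ divided by its integral, and let $\zeta_k=\tilde\omega(\Phi_k^{-1}(\cdot)-b_k)$. Extend both by zero. By (S3), $\phi_k\in\mathcal P(x,r_k)$ for a fixed $C_0$, and $[\zeta_k]_{r_k}\le C$.

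*Step 2: one scale.* The functions

$$\psi_-=J_k\,(\phi_k\circ\Phi_k),\qquad\psi_+=J_k\,(\phi_{k+1}\circ\Phi_k)$$

are densities supported in $D(a_k,\eta)$ and, by (4.3), in $D_\eta$. Their $C^1$ norms are uniformly bounded. This follows from (S3), since $[f]_{r_k}\le\theta^{-\nu}[f]_{r_{k+1}}$ and $V(x,r_k)\asymp V(x,r_{k+1})$.

For the same reason, $\zeta_k\circ\Phi_k$ and $\zeta_{k+1}\circ\Phi_k$ are uniformly Lipschitz. They equal $1$ on the supports of $\psi_-$ and $\psi_+$ respectively, and both vanish at $y=\Phi_k^{-1}(y_k)$. Hence both supports avoid $D(y,\varepsilon)$ for a uniform $\varepsilon>0$.

The function $u\circ\Phi_k$ is a subsolution of $Y^k$ with data $(r_kS\circ\Phi_k,\ r_k^2g\circ\Phi_k)$. Its function $G$ is at most $r_kG\circ\Phi_k$. Lemma 6, a change of variables and (S4) give

$$\int u(\phi_{k+1}-\phi_k)\le\frac{Cr_k}{V(x,r_k)}\int_{\Phi_k(D_1)\setminus B(y_k,2\delta r_k)}G,\qquad\delta:=\frac{c_0\delta_1}2. \tag{4.4}$$

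*Step 3: summation.* Let $z_k\in\Omega'$ be arbitrary. Choose $y_k\in\Phi_k(D_1)\cap B(z_k,\delta r_k)$ if this set is nonempty, and $y_k=x$ otherwise. In both cases the domain of integration in (4.4) lies in $B(x,r_k)\setminus B(z_k,\delta r_k)$.

Since $x$ is a Lebesgue point, $\int u\phi_k\to u(x)$. Sum (4.4) over $k$, bound $\int u\phi_0$ by the supremum in (4.2), and take the infimum over all sequences $(z_k)$. ∎

## 5. Strong type of the potential

The principle that $L^1$ estimates improve when concentration is excluded is familiar from work of Bourgain, Brezis and Van Schaftingen; see [ASW] for a tree model. The passage below from a weak $\ell^1$ count to a strong norm bound follows an idea from nonlinear approximation [CDPX].

**Proposition 8.** *Let $1\le p<\nu$, $r\le r_0$ and $0\le G\in L^p$. Then $\mathcal I_rG$ has a measurable majorant on $K$ whose $L^{p^*}(K)$ norm is at most $C\|G\|_p$. The constant is independent of $r$.*

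*Proof.* For $p>1$ we use Hedberg's argument. By Hölder's inequality and (4.1),

$$\mathcal I_rG\le C\sum_k\min\{r_kMG,\ r_k^{1-\nu/p}\|G\|_p\}\le C(MG)^{p/p^*}\|G\|_p^{1-p/p^*},$$

and (S1) applies.

Now let $p=1$, $q=\nu/(\nu-1)$ and $d\mu=G\,dz$, normalised to have mass $1$. Choose maximal $r_k$-separated sets $\mathcal N_k\subset K$ for the metric $\varrho$. For an index $\alpha=(k,\xi)$ with $\xi\in\mathcal N_k$, called of *level* $k$, put

$$B_\alpha=B(\xi,2r_k),\qquad\beta_\alpha=\inf_z\mu\big(B_\alpha\setminus B(z,\delta r_k)\big),\qquad e_\alpha(x)=\frac{r_k\mathbf 1_{K\cap B(\xi,r_k)}(x)}{V(x,r_k)}.$$

Then $\beta_\alpha\le1$, and $\mathcal I_rG\le\sum_\alpha\beta_\alpha e_\alpha$ on $K$.

*Step 1: for every finite set of indices $\mathcal F$,*

$$\Big\|\sum_{\alpha\in\mathcal F}e_\alpha\Big\|_q\le C(\#\mathcal F)^{1/q}. \tag{5.1}$$

By doubling and (4.1), $\|e_\alpha\|_q^q\le Cr_k^qV(\xi,r_k)^{1-q}\le C$. At a given $x$, only boundedly many $e_\alpha$ of each level are nonzero. By (4.1), their value $r_k/V(x,r_k)$ grows by a factor at least $\theta^{1-n}\ge2$ from one level to the next. Hence

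$$\Big(\sum_{\mathcal F}e_\alpha\Big)^q\le C\max_{\mathcal F}e_\alpha^q\le C\sum_{\mathcal F}e_\alpha^q,$$

and integration gives (5.1).

*Step 2: for every $t>0$,*

$$\#\{\alpha:\beta_\alpha>t\}\le C/t. \tag{5.2}$$

Choose an integer $\ell$ with $\theta^\ell\le\delta/10$. By doubling, each point of $\mathcal N_k$ has boundedly many others within distance $10r_k$. Greedy colouring therefore splits the indices into boundedly many classes such that, within each class:

* all levels are congruent modulo $\ell$;
* distinct centres of the same level $k$ are at distance at least $10r_k$.

Let $\mathcal F$ be a finite subset of one class, with $\beta_\alpha>t$ on $\mathcal F$. Join two indices when their balls $B_\alpha$ intersect. A *$k$-cluster* is a connected component of this graph restricted to the indices of level at least $k$. For a cluster $\mathcal C$, let $U_{\mathcal C}$ be the union of its balls. Distinct $k$-clusters have disjoint unions. We claim that every $k$-cluster satisfies

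$$\operatorname{diam}U_{\mathcal C}\le5r_k,\qquad\mu(U_{\mathcal C})\ge\frac t2(\#\mathcal C+1). \tag{5.3}$$

We use downward induction on $k$ within the congruence class. For large $k$ there are no clusters.

By the induction hypothesis, $(k+\ell)$-clusters have diameter at most $\delta r_k/2$. Distinct balls of level $k$ are at distance at least $6r_k$, so no $(k+\ell)$-cluster meets two of them. Thus a $k$-cluster $\mathcal C$ is either a $(k+\ell)$-cluster, for which (5.3) is known, or consists of one index $\alpha$ of level $k$ and the $(k+\ell)$-clusters $\mathcal C_1,\dots,\mathcal C_j$ that meet $B_\alpha$. In the second case the diameter is at most $4r_k+\delta r_k\le5r_k$. For the mass there are three cases.

* If $j=0$, then $\mu(U_{\mathcal C})\ge\beta_\alpha>t$.
* If $j=1$, then $U_{\mathcal C_1}$ lies in a ball of radius $\delta r_k$. So $\mu(U_{\mathcal C})\ge\mu(U_{\mathcal C_1})+\beta_\alpha\ge\frac t2\#\mathcal C+t$.
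* If $j\ge2$, then $\mu(U_{\mathcal C})\ge\frac t2\sum_i(\#\mathcal C_i+1)=\frac t2(\#\mathcal C-1+j)$.

This proves (5.3). Summing over the components of the whole graph gives $\#\mathcal F\le2/t$, and (5.2) follows.

*Step 3.* Apply (5.1) and (5.2) to the sets $\{\alpha:2^{-j-1}<\beta_\alpha\le2^{-j}\}$. Since $q>1$,

$$\Big\|\sum_\alpha\beta_\alpha e_\alpha\Big\|_q\le C\sum_{j\ge0}2^{-j}2^{j/q}\le C.\qquad∎$$

Propositions 7 and 8 give a local Sobolev inequality. Let $E\subset K$ and $E'$ be measurable sets with $B(x,r)\subset E'$ for all $x\in E$, where $r\le r_0$. Then every subsolution satisfies

$$\|u_+\|_{L^{p^*}(E)}\le C\big(\|G\|_{L^p(E')}+r^{-\nu}\|u_+\|_{L^1(E')}\big). \tag{5.4}$$

## 6. Proof of Theorem 1

By Lemma 4(c) and compactness, $K^\pm$ have compact neighbourhoods with $\tilde K^-\ll\tilde K^+$. Apply Section 4 with $K=K^-\cup K^+$, both to the given system and to the reversed one. The two systems have the same balls. Fix $r$ so small that $B(x,r)\subset\tilde K^\pm$ for $x\in K^\pm$. The densities in (4.2), for both systems, then have Euclidean $C^1$ norm at most some fixed $C_1$.

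Let $c^+$ be the supremum of $\int u\phi$ over densities supported in $\tilde K^+$ with $\|\phi\|_{C^1}\le C_1$. Let $c^-$ be the corresponding infimum for $\tilde K^-$. Both are finite. By (3.1),

$$c^+-c^-\le C\|G\|_{L^1(L)},$$

where we enlarge $L$ to contain $\tilde K^\pm$.

Apply Proposition 7 to $u$, and to $-u$ with the reversed system, whose potential we denote by $\mathcal I_r'$. This gives, almost everywhere,

$$u\le c^++C\,\mathcal I_r(G\mathbf 1_L)\ \text{ on }K^+,\qquad u\ge c^--C\,\mathcal I'_r(G\mathbf 1_L)\ \text{ on }K^-.$$

Proposition 8 yields (1.2) with $c_u=c^+$. Inequality (1.3) follows from

$$(u-\langle u\rangle_{Q^-})_+\le(u-c_u)_++\langle(c_u-u)_+\rangle_{Q^-}.$$

For the converse, fix $a\in Q^-$. Let $E=\{z:a\ll z\}$ and $u=\mathbf 1_{\Omega\setminus E}$. By Lemma 4(b), paths starting in $E$ stay in $E$. So $u\circ e^{sZ}\le u$ locally for small $s>0$ and each $Z\in\{X_0,\pm X_1,\dots,\pm X_m\}$. Taking difference quotients gives $Zu\le0$ in distributions. Hence $Xu=0$ and $X_0u\le0$, so $u$ is a subsolution with $G=0$.

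By Lemma 4(a), the open set $E$ meets $Q^-$, so $\langle u\rangle_{Q^-}<1$. The assumed inequality then forces $u=0$ almost everywhere on $Q^+$. Thus $Q^+\subset\overline E\subset\overline{\mathcal A_\Omega(a)}$. By Lemma 4(b), $a\ll b$ for all $b\in Q^+$. ∎

## 7. Proof of Theorem 2

**The inequality (1.4).** Choose $1<\rho'<\rho$ and $\max\{1,2/\kappa\}<R'<R$, and let $\Omega=\mathbb R\times B_{\rho'}\times B_{R'}$. For $(s,y,w)\in\overline{Q^-}$ and $(t,x,v)\in\overline{Q^+}$, the velocity $\bar v=(x-y)/(t-s)$ satisfies $|\bar v|\le2/\kappa<R'$. So the path

$$(s,y,w)\to(s,y,\bar v)\to(t,x,\bar v)\to(t,x,v)$$

lies in $\Omega$, and the same is true for nearby endpoints. Therefore $\overline{Q^-}\ll\overline{Q^+}$ in $\Omega$.

It remains to avoid enlarging the time interval. Let $\omega_\varepsilon$ be a density supported in the ball of radius $\varepsilon/2$, and put

$$u_\varepsilon(t,x,v)=\int u(t+s,x+y+tw,v+w)\,\omega_\varepsilon(s,y,w)\,ds\,dy\,dw.$$

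This is an average over measure-preserving maps that commute with $X_0$ and $\nabla_v$. For small $\varepsilon$, the function $u_\varepsilon$ is a smooth subsolution with data $(S_\varepsilon,g_\varepsilon)$ near the closure of

$$\Omega_\varepsilon=\Omega\cap\{-2-\kappa+\varepsilon<t<-\varepsilon\}.$$

Let $m_\varepsilon=\sup_{\Omega_\varepsilon}|u_\varepsilon|$. Extend $u_\varepsilon$ from $\Omega_\varepsilon$ to $\Omega$ by $m_\varepsilon$ at earlier times and by $-m_\varepsilon$ at later times, and extend the data by zero. Both jumps are downward in time, so the extension $\hat u_\varepsilon$ is a subsolution on $\Omega$. By Minkowski's inequality, its function $G$ has $L^p$ norm at most $\|G\|_{L^p(\tilde Q)}$. Hence (1.2) gives

$$\int_{Q^+}\int_{Q^-}\big(\hat u_\varepsilon(z')-\hat u_\varepsilon(z)\big)_+^{p^*}\,dz\,dz'\le C\|G\|_{L^p(\tilde Q)}^{p^*}.$$

Along a subsequence, $\hat u_\varepsilon\to u$ almost everywhere on $Q^\pm$. Fatou's lemma and Jensen's inequality in $z$ give (1.4).

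**The inequality (1.5).** Put $f_s=s^{\nu-1}f(s^2t,s^3x,sv)$ and $S_s=s^\nu S(s^2t,s^3x,sv)$. This preserves the equation and the $L^1$ norms of $\nabla_vf$ and $S$. It also preserves the $L^{\nu/(\nu-1)}$ norm of $f$, up to dilating the domain, while $\|f_s\|_1=s^{-1}\|f\|_1$. Apply (5.4) to $\pm f_s$ on a fixed neighbourhood of the origin and let $s\to\infty$.

**Failure for $R<2/\kappa$.** In this case

$$\inf_{Q^-}(x_1-Rt)=-1+R(1+\kappa)<1+R=\sup_{Q^+}(x_1-Rt).$$

Let $h$ be smooth and nondecreasing, passing from $0$ to $1$ strictly between these two values. Put $u=h(x_1-Rt)$. Then $\nabla_vu=0$ and $X_0u=(v_1-R)h'\le0$ in $\tilde Q$. But $\langle u\rangle_{Q^-}<1$, while $u=1$ on a nonempty open subset of $Q^+$.

**Failure for $\rho=1$.** Let $h_\varepsilon(x)=(x_1-1+\varepsilon)_+$, and let $\varphi$ be a density supported in $B_1\cap\{v_1<0\}$. Then $u=h_\varepsilon(x)\varphi(v)$ satisfies (1.1) with $A=0$. Both $\langle u\rangle_{Q^-}$ and $\|\nabla_vu\|_{L^p(\tilde Q)}$ are $O(\|h_\varepsilon\|_{L^p(B_1)})$. However, $\|h_\varepsilon\|_{L^{p^*}(B_1)}/\|h_\varepsilon\|_{L^p(B_1)}\to\infty$ by Hölder's inequality, because the support shrinks.

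**Failure above $p^*$.** Let $f$ be a continuous radial function on $\mathbb R^d$ with integral zero. Choose it to vanish outside $B_1$ and to be piecewise linear in the radius, with nonzero slopes, inside $B_1$. The function $h(\xi)=f(\xi)-\xi\cdot\nabla f(\xi)$ is bounded and radial, and $\int h=\int\xi_jh=0$. The classical Bogovskiĭ operator gives bounded fields $H_0,\dots,H_d$, supported in $\overline{B_1}$, with $\operatorname{div}H_0=h$ and $\operatorname{div}H_j=\xi_jh$.

Let $b=\varepsilon(1-t^2-|x|^2)_+$ and define

$$u=b\,f(v/b),\qquad S=b\,\partial_tb\,H_0(v/b)+b^2\sum_j\partial_{x_j}b\,H_j(v/b),$$

both equal to zero where $b=0$. Then $u$ is Lipschitz and compactly supported, and $X_0u=\nabla_v\cdot S$. On $\{|v|<b\}$ we have $|S|\le C\varepsilon^2$ and $|\nabla_vu|\ge c$ almost everywhere, and elsewhere $S=0$ almost everywhere. So for small $\varepsilon$ we can write $S=A\nabla_vu$ with $|A|\le\Lambda$.

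The functions $u_r=u\big((t+\frac12)/r^2,x/r^3,v/r\big)$ satisfy (1.1) and are supported in $Q^+$ for small $r$. We have $\|(u_r)_+\|_q=cr^{\nu/q}$ and $\|\nabla_vu_r\|_p=c'r^{\nu/p-1}$. Thus (1.4) with exponent $q$ forces $q\le p^*$. Adding a constant makes $u_r$ nonnegative without changing either side. ∎

## 8. Proof of Theorem 3

We combine Moser's iteration [Mo] with a truncated logarithm in the manner of Kruzhkov; see [GI] for the kinetic case. All suprema and infima are essential. By homogeneity it suffices to prove that

$$\inf_{Q^+}u<1\quad\Longrightarrow\quad\sup_{Q^-}u\le C.$$

*Step 1: chain rule.* Let $\beta\in C^2([0,\infty))$ have bounded second derivative. Then

$$\mathcal L\beta(u)=-\beta''(u)\,AXu\cdot Xu. \tag{8.1}$$

To see this, let $u_\varepsilon$ and $S_\varepsilon$ be Euclidean mollifications of $u$ and $S=AXu$. Friedrichs' lemma says that the commutator of a smooth first-order operator with mollification tends strongly to zero on $L^2_{\rm loc}$. Hence $Xu_\varepsilon\to Xu$ and $e_\varepsilon:=X_0u_\varepsilon+\sum_iX_i^*S_{i,\varepsilon}\to0$ in $L^2_{\rm loc}$. Now pass to the limit in

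$$X_0\beta(u_\varepsilon)+\sum_iX_i^*\big(\beta'(u_\varepsilon)S_{i,\varepsilon}\big)=\beta'(u_\varepsilon)e_\varepsilon-\beta''(u_\varepsilon)S_\varepsilon\cdot Xu_\varepsilon.$$

*Step 2: reverse Hölder inequality.* Given an open set $U_0\Subset\Omega$ and a small $d_0>0$, let $U_s$, $0<s\le1$, be its Euclidean $sd_0$-neighbourhood. Choose $\nu>2$ with $\nu(z)\le\nu$ on $\overline{U_1}$, and put $\chi=\nu/(\nu-2)$.

Suppose that $\beta\ge0$ is convex or concave, that $\beta'$, $\beta''$ and $(\beta^2)''$ are bounded on the range of $u$ near $\overline{U_1}$, and that

$$(\beta^2)''\ge c\,\beta'^2\ \text{ everywhere},\qquad\text{or}\qquad(\beta^2)''\le-c\,\beta'^2\ \text{ everywhere}. \tag{8.2}$$

Let $w=\beta(u)$. Apply (8.1) to $\beta^2$ and test with $\zeta^2$, where $\zeta\in C_c^\infty(U_1)$ and $0\le\zeta\le1$:

$$c\lambda\int\zeta^2|Xw|^2\le\int w^2|X_0^*\zeta^2|+4\Lambda\int w\zeta|Xw||X\zeta|.$$

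Therefore $\|\zeta Xw\|_2\le C(1+\|\nabla\zeta\|_\infty)\|w\|_{L^2(\operatorname{supp}\zeta)}$.

By (8.1), $\mathcal Lw$ has one sign. So $w$ is a subsolution of the given system or of the reversed one, with $G\le C|Xw|$ locally. Applying (5.4) with $p=2$ and $r$ a small multiple of $t-s$, we obtain

$$\|w\|_{L^{2\chi}(U_s)}\le C(t-s)^{-\nu}\|w\|_{L^2(U_t)},\qquad0\le s<t\le1. \tag{8.3}$$

The constant depends on $\beta$ only through $c$.

*Step 3: supremum bounds.* Smooth nonnegative convex functions that are eventually affine satisfy these hypotheses with $c=2$. By uniform approximation, (8.3) extends to nonnegative piecewise linear convex $\beta$. By monotone convergence, it extends to all nonnegative locally Lipschitz convex $\beta$. Iterating it with $\beta^{\chi^j}$, $j\ge0$, gives

$$\sup_{U_0}\beta(u)\le C\|\beta(u)\|_{L^2(U_1)} \tag{8.4}$$

for all such $\beta$. In particular $u$ is locally bounded.

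Now put $f=u+1$. The function $\beta(u)=f^{\gamma/2}$ satisfies (8.2) with $c=4|\gamma-1|/\gamma$. This is bounded below for $\gamma\in\{\chi^{j+1/2}:j\in\mathbb Z\}$. Iterating (8.3) from any such $\gamma$ gives

$$\sup_{U_s}f^\gamma\le C(t-s)^{-N}\int_{U_t}f^\gamma,\qquad0\le s<t\le1, \tag{8.5}$$

with $C,N$ independent of $\gamma$. Every interval $[\gamma/\chi,\gamma]$ contains such an exponent. By Hölder's inequality, (8.5) therefore holds for all $0<\gamma\le1$, after enlarging $C$ and $N$.

*Step 4: the logarithm.* Let $U_s^\pm$ be the neighbourhoods of $U_0^\pm=Q^\pm$, with $d_0$ so small that $\overline{U_1^-}\ll\overline{U_1^+}$. For $M\ge1$ put

$$w=\beta(u)=\log\frac{u+e^M}{u+1}\in[0,M].$$

Then $\beta''\ge\beta'^2$, so $\mathcal Lw\le-\lambda|Xw|^2$. Testing with a squared cutoff gives $\|Xw\|_{L^2(L)}^2\le C_LM$ for every compact $L\subset\Omega$. Theorem 1 with $p=2$ now yields

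$$\|(w-c_w)_+\|_{L^2(U_1^+)}+\|(c_w-w)_+\|_{L^2(U_1^-)}\le C\sqrt M.$$

Apply (8.4) to the convex function $(\beta-c_w)_+$. Since $\inf_{Q^+}u<1$, we get

$$M-\log2\le\sup_{Q^+}w\le c_w+C\sqrt M.$$

On $\{\log f>M\}$ we have $w\le\log2$. Hence $c_w-w\ge M/2$ there, once $M$ exceeds a fixed constant. Chebyshev's inequality gives

$$|U_1^-\cap\{\log f>M\}|\le C/M. \tag{8.6}$$

After enlarging $C$, this holds for all $M>0$.

*Step 5: conclusion.* The Bombieri–Giusti lemma [Mo, Lemma 3] states the following. Suppose a bounded positive function $f$ on nested sets $U_s$ of finite measure satisfies (8.5) for all $0<\gamma\le1$, and satisfies (8.6) on $U_1$ for all $M>0$. Then $\sup_{U_0}f$ is bounded in terms of $C$, $N$ and $|U_1|$. Applying this on $U_s^-$ gives $\sup_{Q^-}u\le C$. ∎
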